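\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Surfactant-Mediated Smoothing in 2+1 Dimensions:\\
Exact Exponents of a Flat Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Surfactants can keep a growing film smooth. Barab\'asi proposed that this
reflects a phase with a negative roughness exponent, but his one-loop
analysis produced neither a fixed point nor the exponents. Here a flat
phase is derived without approximation. The conserved surfactant keeps its
linear diffusive dynamics and acts on the interface through a lateral drift,
instead of through the original couplings. All equations are local and the
deposition noise is nonconserved. Without the Kardar-Parisi-Zhang (KPZ)
term the width is bounded for all times, at any nonzero coupling to the
surfactant. The exponents are $\chi_0=-1/4$, $z_0=2$ across the drift and
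$\chi_0=-1/6$, $z_0=4/3$ along it. With a KPZ term of small strength $g$ the
width is proved to stay bounded, uniformly in $g$, up to times
$\exp[\exp(c/g)]$. The bare surface is already rough at times
$\exp({\rm const}/g)$.
\end{abstract}
\maketitle

\section{Introduction}

A surface that grows under random deposition and relaxes locally is
normally rough in $2+1$ dimensions. In the linear theory its squared width
increases as $\ln t$, and the KPZ nonlinearity \cite{KPZ} is expected to turn
this into a power law. Yet one monolayer of As suppresses the islanding of Ge
on Si and restores layer-by-layer growth \cite{COPEL}.

This raises a general question. Can a conserved, diffusing layer, coupled
locally to the interface, remove kinetic roughening altogether?
Barab\'asi \cite{BAR} argued that it can, on the basis of a dynamic
renormalization group (DRG) calculation.

In this paper we give local equations for which the answer is provably yes,
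and we determine the exponents. The fluctuations of the surfactant drive an
incompressible drift that organizes itself into long streams. The streams
spread each deposition fluctuation over an area of order $t^{5/4}$ instead
of $t$, which is enough to make the width finite. For $\lambda=0$, where
$\lambda$ is the KPZ coefficient, the result holds for all times. For small
$\lambda\neq0$ it holds for doubly exponentially long times.

Earlier work is reviewed in Section II, and the equations are set up in
Section III. Section IV contains the precise results and their proofs.
Predictions and limitations are collected in Section V.

\section{EARLIER STUDIES OF NONEQUILIBRIUM SMOOTHING}

The theory of Ref.~\cite{BAR} couples the height $h$ to the surfactant
thickness $v$ through
\begin{equation}
\begin{split}
\partial_t h&=\nu\nabla^2h+\lambda(\nabla h)^2+\beta(\nabla v)^2+\eta_0,\\
\partial_t v&=-K\nabla^4v+\gamma\nabla^2(\nabla h\cdot\nabla v)+\eta_1 .
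\end{split}
\label{OLD}
\end{equation}
A numerical integration of the one-loop flow indicated a coupled phase for
$z\ge 8/3$. Flatness was then deduced from the Galilean relation
$z+\chi_0=2$.

There are two difficulties with this deduction. First, a tilt ${\bf m}$
generates $\gamma\nabla^2({\bf m}\cdot\nabla v)$ in the second equation, and
no change of frame removes this term. Second, if response and correlations
share one dynamic exponent, the inequality of Katzav and Schwartz \cite{KS}
gives $z\le2\chi_0+2$. A negative $\chi_0$ then requires relaxation that is
\emph{faster} than diffusion. These remarks motivate our change of couplings
but are not used in the proofs.

Interfaces coupled to conserved densities have since been studied in several
settings \cite{BB,CEM}. Nonlocal dynamics, such as that mediated by an
infinitely fast density, can give a sub-logarithmic width \cite{JHB,TONER},
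which still diverges. Two-dimensional order is also found in flocks
\cite{TT} and for noise that conserves the center of mass \cite{GCB}.

Closest to our mechanism is the work on advection. Nakano, Minami and Sasa
\cite{NMS}, and Minami and Nakano \cite{MN}, showed that uniform shear
stabilizes two-dimensional order through superdiffusion. Antonov and Kakin
\cite{AK} applied the renormalization group to a KPZ surface in a Gaussian
flow with power-law correlations. In these studies the flow is imposed. It
either grows linearly with distance or has its long-range correlations put
in by hand. Here it is statistically homogeneous, has finite variance, and
is produced by local equations with short-range noise.

The spreading law $x\sim t^{3/4}$ in an exactly layered random flow is due to
Matheron and de Marsily \cite{MDM}; see also Ref.~\cite{AM}. Our flow depends
on both coordinates and on time, and we need a bound on the density rather
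than on the displacement. We borrow from Wei \cite{WEI} the idea of
measuring the shear by the distance of the stream function from affine
functions. From Ref.~\cite{AAMN} we borrow the use of Poincar\'e
inequalities that exploit the transport term. Multiscale estimates for an
isotropic random drift, where the enhancement is only logarithmic, are given
in Ref.~\cite{ABK}.

\section{NONEQUILIBRIUM THEORY}

We treat in turn the surfactant, the drift and the interface. The substrate
is the plane ${\bf x}=(x,y)$. It has a preferred direction $x$, as for a
vicinal surface or in the presence of an electromigration current.

The surfactant neither desorbs nor is buried, and it relaxes by surface
diffusion. We therefore keep its linear conserved equation from
(\ref{OLD}).

Variations of the coverage drive a lateral drift
${\bf u}=(\partial_y\psi,-\partial_x\psi)$ of the material under the layer.
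The stream function $\psi$ relaxes diffusively and is convected along $x$.
It is odd under $y\to-y$, so the lowest order source compatible with this
reflection and with $v\to v+{\rm const}$ is $\partial_yv$.

The interface obeys the KPZ equation and is carried by the drift.
Altogether,
\begin{subequations}
\label{NEW}
\begin{align}
\partial_t h&=\nu\nabla^2h+\lambda(\nabla h)^2-U_0\partial_xh
-{\bf u}\cdot\nabla h+\eta_0, \label{NEWa}\\
\partial_t\psi&=\kappa\nabla^2\psi-U_1\partial_x\psi+b\,\partial_yv,
\label{NEWb}\\
\partial_t v&=-K\nabla^4v+\eta_1. \label{NEWc}
\end{align}
\end{subequations}
The noises are independent, centered and Gaussian, with
\begin{equation}
\langle\eta_i({\bf x},t)\eta_i({\bf x}',t')\rangle
={\cal D}_iR({\bf x}-{\bf x}')\delta(t-t'),\qquad
{\cal D}_0=D_0,\quad{\cal D}_1=-D_1\nabla^2+D_2\nabla^4 .
\end{equation}
The microscopic cutoff is $R=\rho*\rho$, where $\rho\ge0$ is smooth, even
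and compactly supported, with unit integral. We assume
$\nu,\kappa,K,D_0,D_1>0$, $D_2\ge0$, $b\ne0$ and $U_1\neq0$. No parameter is
tuned. The system is invariant under translations and under
$h\to h+{\rm const}$, so the flatness will not come from pinning.

The fields $v$ and $\psi$ are taken in their steady state, where they are
defined up to additive constants. The interface starts from $h=0$. For
$\lambda\ne0$, Eq.~(\ref{NEWa}) is understood in the Cole-Hopf sense.

The width is given by $w^2(t)={\rm Var}\,h({\bf 0},t)$. In a flat phase it is
dominated by the cutoff, and a negative exponent has to be read from the
coarse-grained height. Let $W^2(r,t)$ be the variance of the mean of $h$
over a rectangle of length $r^{3/2}$ along $x$ and $r$ along $y$, with
$W(0,t)=w(t)$. We define $\chi_0$ by $W(r,\infty)\sim r^{\chi_0}$, and $z_0$
by the saturation time $r^{z_0}$.

\section{ANALYTICAL STUDY}

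For $b=0$ the drift is absent. If also $\lambda=0$, then
$w^2\simeq(D_0/8\pi\nu)\ln t$. For a small KPZ coupling
\begin{equation}
g=\lambda^2D_0/\nu^2
\end{equation}
the logarithmic growth continues until $\ln t$ is of order $1/g$. By then
$w^2$ is of order $D_0/g$, and strong coupling sets in \cite{NT,CSZ}.

For $b\neq0$ we prove the following. Here and below $C,c,g_0$ are positive
constants that do not depend on $\lambda$ or $D_0$.

(i) \emph{Let $\lambda=0$. For all $r\geq0$ and $t>0$, with
$T=\max(t,r^2,2)$,}
\begin{equation}
c\,T^{-5/4}(\ln T)^{-1/2}\le\frac{1}{D_0}\,\partial_tW^2(r,t)
\le C\,T^{-5/4}(\ln T)^{166}.
\label{MAIN1}
\end{equation}
\emph{In particular $w^2(t)\le CD_0$ for all $t$.}

(ii) \emph{Let $0<g\le g_0$ and $V=\lambda D_0R(0)/2\nu$. Then}
\begin{equation}
w^2(t)\le\langle[h({\bf 0},t)-Vt]^2\rangle\le CD_0
\qquad\text{\emph{for all}}\quad t\le\exp[\exp(c/g)].
\label{MAIN2}
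\end{equation}

No attempt is made to optimize the power of the logarithm.

\subsection{Statistics of the drift}

We pass to the frame moving with velocity $U_0$. This removes $U_0$ from
(\ref{NEWa}) and changes neither the law of $\eta_0$ nor $W$.

Each Fourier mode of $v$ is an Ornstein-Uhlenbeck process with rate $Kq^4$.
The source $b\,\partial_yv$ has the spectrum
$S_f=b^2q_y^2(D_1+D_2q^2)|\hat\rho|^2/2Kq^2$. Stationarity of
$\langle\psi_{\bf q}v_{\bf q}^*\rangle$ and
$\langle|\psi_{\bf q}|^2\rangle$ then gives the spectrum of $\psi$,
\begin{equation}
S({\bf q})=\frac{S_f({\bf q})\,(1+Kq^2/\kappa)}
{(\kappa q^2+Kq^4)^2+U_1^2q_x^2}.
\end{equation}
Let $e({\bf q})$ stand for a bounded, rapidly decreasing function. For some
$q_0>0$,
\begin{equation}
S({\bf q})\le\frac{e({\bf q})}{q_x^2+q_y^4},\qquad\qquad
\int S({\bf q})\,dq_x\ge\frac{c}{q_y^2}\quad(|q_y|\le q_0).
\label{SPEC}
\end{equation}
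The lower bound comes from the sector $|q_x|\le q_y^2$.

By (\ref{NEWb}), the spectrum of $\partial_t\psi$ is at most $e({\bf q})$ in
either frame. Thus $\psi$ is smooth in space and $C^1$ in time, and
${\bf u}$ is stationary with finite variance. The mean square increments
over $\delta x$, $\delta y$ and $\delta t$ are bounded by $C$ times the
${\bf q}$-integrals of
\[
\frac{\min(1,q_x^2\delta x^2)}{q_x^2+q_y^4},\qquad
\frac{\min(1,q_y^2\delta y^2)}{q_x^2+q_y^4},\qquad
\min\Big(\frac1{q_x^2+q_y^4},\,\delta t^2\Big).
\]
Rescaling these convergent integrals gives
\begin{equation}
\langle(\delta\psi)^2\rangle\le Cd^2,\qquad
d=|\delta x|^{1/4}+|\delta y|^{1/2}+|\delta t|^{1/4}.
\label{INCR}
\end{equation}

For $\lambda=0$, Eq.~(\ref{NEWa}) is solved by following backwards in time a
particle with drift $-{\bf u}$ and diffusion constant $\nu$. The reversed
field $-\psi({\bf x},t-\tau)$ also obeys (\ref{SPEC}) and (\ref{INCR}), and
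its law does not depend on $t$. From now on we call it $\psi$. The density
of the particle satisfies
\begin{equation}
\partial_tp+{\bf u}\cdot\nabla p=\nu\nabla^2p .
\label{FP}
\end{equation}
If $p$ is initially uniform on the rectangle that defines $W$, then
\begin{equation}
\partial_tW^2(r,t)=D_0\Big\langle\int(\rho*p)^2({\bf x},t)\,d{\bf x}
\Big\rangle\qquad(\lambda=0).
\label{DUH}
\end{equation}

Put $m(t)=\int p^2d{\bf x}$. For any incompressible drift we have the energy
identity and Nash's bounds \cite{NASH},
\begin{equation}
\dot m=-2\nu\int|\nabla p|^2d{\bf x},\qquad m(t)\le C/t,\qquad p\le C/t .
\label{NASH}
\end{equation}
The bound $C/t$ just fails to be integrable. Our task is to improve it.

\subsection{Regular configurations}

Let $A$ be a power of two larger than a sufficiently large constant, and let
$T\ge A$. We call $\psi$ \emph{regular} if the following two conditions hold
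in the region $|x|,|y|\le4T^3$, $0\le t\le T$.

(R1) $|\nabla\psi|\le A$, and $|\delta\psi|\le Ad$ for every pair of points.

(R2) For all $x$, $t$ and every $y$-interval $J$ with $|J|\ge A^6$, the
$L^2(J)$ distance of $\psi(x,\cdot,t)$ from the affine functions is at least
$|J|/A$.

We claim that
\begin{equation}
{\rm Prob}(\psi\text{ is not regular})\le T^{15}e^{-A}.
\label{PROB}
\end{equation}

Consider a space-time cube of side 2 with integer corners. On it, the
suprema of $|\nabla\psi|$ and of $|\delta\psi|/d$ are almost surely finite
seminorms of a Gaussian field. They therefore exceed $A/16$ with probability
at most $Ce^{-cA^2}$ \cite{LED}. By (\ref{INCR}), the same bound holds for
the event $|\delta\psi|>Ad/8$ at a given pair of integer points. There are
at most $CT^{14}$ cubes and pairs. If none of these events occurs, (R1)
follows, either inside one cube or by rounding both points to integers.

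For (R2), first take $x$, $t$ and the endpoints of $J$ to be integers, with
$|J|\ge A^6/2$. Divide $J$ into $A$ intervals of length $\ell$ with left ends
$y_i$. Fix a smooth $\varphi$ supported in $(0,1)$ with $\int\varphi=0$ and
$\int\varphi'^2=1$, and put $\varphi_i=\ell^{1/2}\varphi((y-y_i)/\ell)$. The
functions $\varphi_i'$ are orthonormal and orthogonal to the affine
functions. Hence the distance in (R2) is at least $|\xi|$, where
$\xi_i=\int\psi\varphi_i'\,dy$.

Let $(c_i)$ be a unit vector and $\Phi=\sum c_i\varphi_i$. By (\ref{SPEC}),
\[
{\rm Var}\sum c_i\xi_i\ge c\int_{|q|\le q_0}|\hat\Phi|^2\frac{dq}{2\pi}
\ge c\Big(\int\Phi^2-q_0^{-2}\int\Phi'^2\Big)\ge c'\ell^2 .
\]
The Gaussian vector $\xi/\ell\in\mathbb R^A$ thus has density at most $C^A$,
and
\[
{\rm Prob}(|\xi|\le4\ell)\le(C/\sqrt A)^A\le e^{-A}.
\]
There are at most $CT^{10}$ choices of $(x,t,J)$.

A general $J$ contains an integer interval of at least half its length. By
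(R1), rounding $x$ and $t$ changes $\psi$ by at most $2A$. The distance is
therefore at least $2|J|/A-2A|J|^{1/2}\ge|J|/A$. This proves (\ref{PROB}).

\subsection{Spreading in a regular drift}

This step is deterministic. Let $\psi$ be regular. Let $p$ start at any time
in $[0,T]$ from a probability measure in the square $|x|,|y|\le T^3$, and
count $t$ from that moment. We show that, as long as the time remains in
$[0,T]$,
\begin{equation}
m(t)\le A^{166}\,t^{-5/4}\qquad(t\ge1).
\label{HEAT}
\end{equation}

\emph{Notation.} Fix a power of two $t$, and let $\|\cdot\|$ be the $L^2$
norm on $\mathbb R^2\times[t,2t]$. Let $\|p\|_{\rm out}$ be the part of this
norm outside the square $|x|,|y|\le2T^3$. Before the particle leaves that
square the drift moves it by at most $AT\le T^2$. It therefore leaves with
probability at most $Ce^{-cT^5}$. By (\ref{NASH}), the quantity
${\cal N}=\|\nabla p\|+\|p\|_{\rm out}$ satisfies
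\begin{equation}
{\cal N}^2\le m(t)/\nu+Ce^{-cT^5}.
\label{NN}
\end{equation}

Write $\delta_\sigma p=p(x+\sigma)-p(x)$ and
$a(s)=\sup_{0\le\sigma\le s}\|\delta_\sigma p\|$. Trivially
$a(s)\le s{\cal N}$. We shall improve the power of $s$ from $1$ to $2/3$.

Let $r$ be a power of four with $A^6\le r\le\sqrt t$, and put
\[
s=r^{3/2},\qquad\theta=A^{-12},\qquad
P=\frac1s\int_0^sp(x+\sigma)\,d\sigma,\qquad P_x=\frac{\delta_sp}{s}.
\]
Then $\|p-P\|\le a(s)$ and $s\|P_x\|\le a(s)$.

Tile $\mathbb R\times[t,2t]$ by cells $Q=J\times H$, with $|J|=r$ in the
$y$ direction and $|H|=\theta r^2$ in time. At fixed $x$, a bar denotes the
mean over $Q$, and $[F]$ the root mean square of $F$ over $Q$. Let
$\zeta_J(y)$ and $\zeta_H(t)$ be the tent functions of mean one on $J$ and
$H$. On each cell define $\Pi F=\overline{\zeta_HF}$. The operator $\Pi$
fixes constants, has norm at most 2, and commutes with shifts in $x$.

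Call $(x,Q)$ \emph{inner} if $|x|\le3T^3$ and $J$ meets $[-3T^3,3T^3]$. For
such a pair let $\tilde\psi$ be $\psi$ minus its value at a corner of
$\{x\}\times Q$. By (R1), $|\tilde\psi|\le3Ar^{1/2}$ on $[x,x+s]\times Q$.

\emph{The averaged equation.} We have
${\bf u}\cdot\nabla p=\partial_y(\tilde\psi\,\partial_xp)
-\partial_x(\tilde\psi\,\partial_yp)$. Averaging (\ref{FP}) over $[x,x+s]$
gives
\begin{equation}
\partial_tP+\partial_y(\tilde\psi P_x+f_1)=f_2,
\label{AVG}
\end{equation}
where $f_1=Y-\nu\partial_yP$,
$f_2=s^{-1}\delta_s(\tilde\psi\,\partial_yp+\nu\partial_xp)$, and
\[
Y=\frac1s\int_0^s\big(\psi(x+\sigma)-\psi(x)\big)\,
\partial_xp(x+\sigma)\,d\sigma .
\]

We estimate $Y$ by dyadic Riemann sums, as for a Young integral
\cite{YOUNG}. For $\sigma=1,2,4,\dots,s$ let
\[
I_\sigma=\sum_{0\le j<s/\sigma}\psi(x+j\sigma)\,\delta_\sigma p(x+j\sigma).
\]
The difference $I_\sigma-I_{2\sigma}$ has $s/2\sigma$ terms, each an
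increment of $\psi$ over a distance $\sigma$ times a translate of
$\delta_\sigma p$. Its norm over the inner pairs is thus at most
$As\sigma^{-3/4}a(\sigma)$. Also, $I_1$ differs from
$\int_x^{x+s}\psi\,\partial_xp$ by at most $A\int_x^{x+s}|\partial_xp|$, and
$I_s=\psi\,\delta_sp$. Consequently $\|Y\|_{\rm inner}\le A{\cal M}$, where
\begin{equation}
{\cal M}={\cal N}+\sum_{\sigma=1,2,4,\dots,s_{\max}}\sigma^{-3/4}a(\sigma)
\end{equation}
and $s_{\max}$ is the largest admissible $s$.

Since $r^{3/2}=s$, we also have
$r|f_2|\le CA(|\nabla p|(x)+|\nabla p|(x+s))$. All error terms can therefore
be collected in
\begin{equation}
E=|f_1|+r|f_2|+|\partial_yP|+s|\partial_yP_x|,\qquad
\|E\|_{\rm inner}\le CA{\cal M}.
\label{ERR}
\end{equation}

\emph{Oscillation within a cell.} Let $P_J(t)$ be the mean of $\zeta_JP$ over
$J$. Poincar\'e's inequality in $y$ gives $[P-P_J]\le Cr[\partial_yP]$.
Testing (\ref{AVG}) with $\zeta_J$ gives
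$[\dot P_J]\le Cr^{-1}(Ar^{1/2}[P_x]+[E])$. Poincar\'e's inequality in time,
on an interval of length $\theta r^2$, then yields
\begin{equation}
[P-\Pi P]\le C\theta A\,s[P_x]+Cr[E].
\label{OSC}
\end{equation}

\emph{The mean gradient along $x$.} This is where the shear enters. Let $t_1$
be the left end of $H$. Let $\Psi(y)$ be $\psi(x,y,t_1)$ minus its best
affine approximation in $L^2(J)$, and put $\omega=[\Psi]$. By (R2),
$\omega\ge r^{1/2}/A$.

Let $F$ be the primitive of $\Psi$ that vanishes at the left end of $J$.
Because $\Psi$ is orthogonal to $1$ and $y$, $F$ vanishes at both ends and
$\int_JF=0$. Moreover $|F|\le r\omega$. Testing (\ref{AVG}) with $\zeta_HF$
gives
\begin{equation}
\overline{\zeta_H\Psi\tilde\psi P_x}
=-\overline{\zeta_H\Psi f_1}-\overline{\dot\zeta_HFP}
-\overline{\zeta_HFf_2}.
\label{TEST}
\end{equation}
In the middle term on the right we may subtract from $P$ its mean over $J$,
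since $\int_JF=0$. As $|\dot\zeta_H|\le4/\theta r^2$, the whole right side is
at most $C\omega\theta^{-1}[E]$ in absolute value.

On the left we first replace $\tilde\psi$ by its value at time $t_1$. By
(R1) this costs at most $C\omega A\theta^{1/4}r^{1/2}[P_x]$. We then replace
$P_x$ by its mean over $J$, which costs at most
$C\omega Ar^{3/2}[\partial_yP_x]\le C\omega A[E]$. What remains is exactly
$\omega^2\,\Pi P_x$. Inserting the lower bound on $\omega$ and
$\theta=A^{-12}$, we obtain
\begin{equation}
s|\Pi P_x|\le CA^{-1}s[P_x]+CA^{13}r[E].
\label{GRAD}
\end{equation}

\emph{Recursion over scales.} We square (\ref{OSC}) and (\ref{GRAD}), sum
over cells and integrate over $x$. Pairs that are not inner contribute at
most $C\|p\|_{\rm out}$ to the norms of the left sides. With (\ref{ERR}),
\begin{equation}
\|p-\Pi P\|\le(1+C/A)\,a(s)+CAr{\cal M},\qquad
s\|\Pi P_x\|\le(C/A)\,a(s)+CA^{14}r{\cal M}.
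\label{SUM}
\end{equation}
Now $a(8s)\le2\|p-\Pi P\|+8s\|\Pi P_x\|$, so that
\begin{equation}
a(8s)\le3a(s)+A^{15}r{\cal M}.
\label{REC}
\end{equation}
The step $s\to8s$ corresponds to $r\to4r$, and $3<4$.

Suppose $\sqrt t\ge r_0=A^{128}$. Let $M$ be the maximum of $a(r^{3/2})/r$
over the powers of four in $[r_0,\sqrt t]$. At $r=r_0$ this ratio is at most
$A^{64}{\cal N}$. Equation (\ref{REC}) therefore gives
\[
M\le4A^{64}{\cal N}+A^{15}{\cal M}.
\]
In the sum defining ${\cal M}$ we use $a(\sigma)\le\sigma{\cal N}$ for
$\sigma\le r_0^{3/2}=A^{192}$, and $a(\sigma)\le4\sigma^{2/3}M$ for larger
$\sigma$. The second part converges geometrically because $2/3<3/4$. Hence
\[
{\cal M}\le CA^{48}{\cal N}+CA^{-16}M .
\]
For large $A$ these two inequalities imply $M\le CA^{64}{\cal N}$ and
${\cal M}\le CA^{48}{\cal N}$. Returning to (\ref{SUM}),
\begin{equation}
\|p-\Pi P\|\le A^{65}\,r\,{\cal N}\qquad(r_0\le r\le\sqrt t).
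\label{POINC}
\end{equation}
This is a Poincar\'e inequality with constant proportional to $r$, although
the averaging rectangle has length $r^{3/2}$.

\emph{Decay.} Since $p$ is a probability density,
$0\le\Pi P\le r^{-5/2}$ and $\int\Pi P\,d{\bf x}=1$. Thus
$\|\Pi P\|^2\le tr^{-5/2}$. As $m$ is nonincreasing, (\ref{POINC}) gives
\[
t\,m(2t)\le\|p\|^2\le2tr^{-5/2}+2A^{130}r^2{\cal N}^2 .
\]
For $t\ge A^{390}$ take $r$ to be the largest power of four not exceeding
$A^{-66}\sqrt t$. Then $r\ge r_0$, and by (\ref{NN})
\begin{equation}
m(2t)\le\tfrac14m(t)+CA^{165}t^{-5/4}.
\end{equation}
For $t\le A^{390}$, Eq.~(\ref{NASH}) gives $t^{5/4}m(t)\le CA^{98}$. Since
$1/4<2^{-5/4}$, iteration bounds $t^{5/4}m(t)$ by $CA^{165}$ at powers of
two. Monotonicity of $m$ completes the proof of (\ref{HEAT}).

\subsection{The exponents}

From now on $A$ is the smallest power of two above $20\ln T$. For large $T$,
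Eq.~(\ref{PROB}) shows that $\psi$ is regular except with probability
$T^{-5}$.

The upper bound in (\ref{MAIN1}) follows from (\ref{DUH}). For bounded $T$
we use $\int(\rho*p)^2\le R(0)$. If $T=r^2$ we use
$m(t)\le m(0)=T^{-5/4}$. If $T=t$ we use (\ref{HEAT}) for regular $\psi$ and
(\ref{NASH}) otherwise.

For the lower bound let $\phi$ solve (\ref{FP}) with initial value
$e^{i{\bf k}\cdot{\bf x}}$. The field
$\Theta=e^{-i{\bf k}\cdot{\bf x}}\phi$ is statistically homogeneous, and
$|\Theta|\le1$. Its mean $G({\bf k},t)$ is the characteristic function of the
particle displacement, so that
$\langle\hat p({\bf k},t)\rangle=\hat p({\bf k},0)\,G({\bf k},t)$. Averages of
divergences vanish, and we find
\begin{equation}
\partial_tG=-\nu k^2G-i\sum_jk_j\langle u_j\Theta\rangle,\qquad
\int_0^T\langle|\nabla\phi|^2\rangle\,dt\le\frac1{2\nu}.
\label{GEQ}
\end{equation}

We use the resolvent decomposition familiar from Ref.~\cite{KV}. Write
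$u_j=n_j-T\nabla^2n_j$ with $n_j=(1-T\nabla^2)^{-1}u_j$, and put
$L_j=\langle n_j^2\rangle+T\langle|\nabla n_j|^2\rangle$. By (\ref{SPEC}),
\[
L_x\le C\int\frac{q_y^2S\,d{\bf q}}{1+Tq^2}\le CT^{-1/2},\qquad
L_y\le C\int\frac{q_x^2S\,d{\bf q}}{1+Tq^2}\le C\,\frac{\ln T}{T}.
\]
An integration by parts gives
\[
|\langle u_j\Theta\rangle|\le
L_j^{1/2}\big(1+T^{1/2}\langle|\nabla\phi|^2\rangle^{1/2}+T^{1/2}k\big).
\]
Integrating (\ref{GEQ}), we obtain for $t\le T$ and $k^2T\le1$
\begin{equation}
|1-G|\le\nu k^2T+C|k_x|T^{3/4}+C|k_y|(T\ln T)^{1/2}.
\end{equation}
Thus $|G|\ge1/2$ on the rectangle $|k_x|\le cT^{-3/4}$,
$|k_y|\le c(T\ln T)^{-1/2}$. For small $c$, both $|\hat\rho|$ and
$|\hat p({\bf k},0)|$ also exceed $1/2$ there, because $r^2\le T$. The
theorems of Plancherel and Jensen now bound the average in (\ref{DUH}) from
below by a constant times the area of this rectangle. This proves (i).

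Integrating (\ref{MAIN1}) over time gives
\begin{equation}
W^2(r,\infty)=r^{-1/2+o(1)},\qquad
w^2(\infty)-w^2(t)=t^{-1/4+o(1)},
\end{equation}
with saturation at $t\sim r^2$. The exponents are therefore
\begin{equation}
\chi_0=-\tfrac14,\qquad z_0=2,\qquad\beta_0=\chi_0/z_0=-\tfrac18 .
\label{EXPO}
\end{equation}
In terms of the length $r^{3/2}$ along $x$, the first two become $-1/6$ and
$4/3$. The Galilean relation is replaced by $z_0-2\chi_0=1+3/2$, which
expresses the non-renormalization of $D_0$.

\subsection{The KPZ nonlinearity}

Fix $t$ and let $T=\max(t,T_0)$, with $T_0$ a large constant. The Cole-Hopf
variable $Z=\exp[(\lambda/\nu)(h({\bf 0},t)-Vt)]$ has the Feynman-Kac
representation
\begin{equation}
Z={\sf E}\exp\Big[\frac\lambda\nu\int_0^t\eta_0(X_\tau,t-\tau)\,d\tau
-\frac g2R(0)t\Big].
\label{FK}
\end{equation}
Here ${\sf E}$ averages over the particle of Eq.~(\ref{FP}), started at the
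origin.

Keep $\psi$ fixed, and denote the average over $\eta_0$ by
$\langle\cdot\rangle_0$. Let $\nabla_\xi$ be the gradient with respect to the
unit white noise $\xi$ in $\eta_0=\sqrt{D_0}\,\rho*\xi$. For two independent
particles put $N=\int_0^tR(X_\tau-X'_\tau)\,d\tau$. Gaussian integration
gives $\langle Z\rangle_0=1$ and
\begin{equation}
\langle(Z-1)^2\rangle_0={\sf E}e^{gN}-1\le\epsilon,\qquad
\langle|\nabla_\xi Z|^2\rangle_0=\epsilon,\qquad
\epsilon\equiv g\,{\sf E}\,Ne^{gN}.
\label{MOM}
\end{equation}

Suppose that $\psi$ is regular. Let $N'$ be the integral $N$ stopped when
either particle leaves the square $|x|,|y|\le T^3$. The mean of
$R(X_\tau-X'_\tau)$ is $\int(\rho*p)(\rho*p')$, where $p,p'$ are the two
densities. By (\ref{NASH}), (\ref{HEAT}) and the Schwarz inequality, the mean
of $N'$ from any starting time and any two points in the square is at most
\begin{equation}
\Gamma=1+R(0)+\int_1^\infty\min\Big(\frac C\tau,\frac{A^{166}}{\tau^{5/4}}
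\Big)d\tau\le C\ln A\le C'\ln\ln T .
\end{equation}
This is the origin of the double exponential. For suitable $c$ and $g_0$, the
hypotheses of (ii) ensure $g\Gamma\le1/80$.

Let $N_0={\sf E}N$, so that $N_0\le\Gamma$. Ordering the times and applying
the Markov property, as in Khas'minskii's lemma \cite{KH}, we get
${\sf E}N'^{\,n+1}\le(n+1)!\,\Gamma^nN_0$. Hence
\[
{\sf E}N'e^{gN'}\le N_0(1-g\Gamma)^{-2}\le4N_0 .
\]
The paths that leave the square add at most $CTe^{gR(0)T}e^{-cT^5}\le1$ to
${\sf E}Ne^{gN}$. Therefore
\begin{equation}
\epsilon\le g(4N_0+1)\le1/16 .
\label{EPS}
\end{equation}

It remains to pass from $Z$ to $\ln Z$. We use the convexity argument of
Talagrand, in the form applied to polymers in Refs.~\cite{CH,CSZ}. By
(\ref{MOM}) and Chebyshev's inequality, the set
\[
{\cal S}=\{\xi:\ |Z-1|\le2\sqrt\epsilon,\ |\nabla_\xi Z|\le2\sqrt\epsilon\}
\]
has probability at least $1/2$. On this set $Z\geq1/2$, so that
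$\ln Z\ge-4\sqrt\epsilon$ and $|\nabla_\xi\ln Z|\le4\sqrt\epsilon$. By
(\ref{FK}), $\ln Z$ is convex in $\xi$. It follows that
\[
\ln Z\ge-4\sqrt\epsilon\,\big(1+{\rm dist}(\xi,{\cal S})\big).
\]
The Gaussian isoperimetric inequality \cite{LED} states that the distance to
a set of probability at least $1/2$ exceeds $\sigma$ with probability at
most $e^{-\sigma^2/2}$. Together with $\ln Z\le Z-1$, this gives
$\langle(\ln Z)^2\rangle_0\le C\epsilon$. (To work in finite dimension,
condition $Z$ on finitely many modes of $\xi$. This preserves the convexity
of $\ln Z$ and does not increase the moments in (\ref{MOM}). Then apply
Fatou's lemma.) By (\ref{EPS}),
\begin{equation}
\langle(h-Vt)^2\rangle_0\le CD_0(N_0+1)\qquad(\psi\text{ regular}).
\label{GOOD}
\end{equation}
The average of $D_0N_0$ over $\psi$ is the squared width at $\lambda=0$,
which is at most $CD_0$ by (i).

For arbitrary $\psi$ we have $|\nabla_\xi\ln Z|^2\le gR(0)t$. The Gaussian
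Poincar\'e inequality bounds the variance of $\ln Z$ by the same quantity,
and Jensen's inequality gives $-gR(0)t/2\le\langle\ln Z\rangle_0\le0$. Thus
$\langle(h-Vt)^2\rangle_0\le CD_0T^2$. Irregular configurations have
probability at most $T^{-5}$, so they contribute at most $CD_0T^{-3}$. Adding
this to the average of (\ref{GOOD}) proves (ii).

\section{CONCLUSIONS AND FURTHER DEVELOPMENTS}

The theory makes several definite predictions for $\lambda=0$. An initial
roughness with covariance proportional to $R$, independent of the other
fields, contributes to $w^2$ a term proportional to the right side of
(\ref{DUH}). It therefore decays as $t^{-5/4+o(1)}$, against $t^{-1}$
without the surfactant. The relaxation time of a feature grows as $L_y^2$
across the streams, but only as $L_x^{4/3}$ along them.

The phase of layer completion also persists. Add a uniform deposition rate
$F_0$, and let $2\pi/Q_0$ be the layer spacing. Given $\psi$, the height is a
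centered Gaussian variable, and Jensen's inequality gives
\begin{equation}
\langle\cos Q_0(h+F_0t)\rangle=B(t)\cos Q_0F_0t,\qquad
B(t)\ge e^{-Q_0^2w^2(\infty)/2}>0 .
\end{equation}
For $b=0$ the amplitude $B$ decays as a power of time.

The results do not depend on the details of the surfactant dynamics. The
proofs used only that $\psi$ is a centered Gaussian field, independent of
$\eta_0$, with stationary increments, which obeys (\ref{SPEC}) and
(\ref{INCR}) and has finite local seminorms. Statements (i) and (ii)
therefore hold in two further models.

In the first, the coverage diffuses normally,
$\partial_tv=K\nabla^2v+\eta_1$, and the source in (\ref{NEWb}) is $bv$. Then
$S=S_f(1+K/\kappa)/[(\kappa+K)^2q^4+U_1^2q_x^2]$ with
$S_f=b^2(D_1+D_2q^2)|\hat\rho|^2/2K$, and Section IV\,A applies unchanged.
The coverage now has finite variance, so both layers are smooth.

The second has only two fields. Put $\psi=bv$ and
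$\partial_tv=\nabla^2(-K\partial_x^2+K'\nabla^4)v+\eta_1$ with $K'>0$, which
describes a layer with no stiffness along $y$. Its spectrum
$S=b^2(D_1+D_2q^2)|\hat\rho|^2/2(Kq_x^2+K'q^4)$ obeys (\ref{SPEC}). In the
frame of the substrate its time increments have spectrum at most
$e({\bf q})\min[(q_x^2+q_y^4)^{-1},|\delta t|]$. This gives (\ref{INCR}) and,
by Kolmogorov's criterion, the finiteness of the local seminorms.

The limits of the results should be kept in mind. We have proved nothing
about Eqs.~(\ref{OLD}) themselves. Our substrate is anisotropic, and the
interface does not act back on the surfactant. The drift is introduced on
symmetry grounds and is not derived from the microscopic Ge/Si kinetics.
Strain is ignored.

For $\lambda\ne0$ we have proved a bounded width on a finite time interval
only, and we have not proved the exponents (\ref{EXPO}). The time restriction
may be real. Rare, long-lived regions of fast and nearly uniform drift could
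mix poorly and allow local strong coupling. Moreover, the KPZ term breaks the
symmetry $h\to-h$ that forbids terms such as $(\nabla v)^2$, which we have
omitted. Deciding the ultimate fate of the flat phase at $\lambda\neq0$, and
including the back-reaction, are the natural next problems.

To summarize, a conserved diffusing surfactant can, through local couplings
alone, remove the roughness of a two-dimensional interface driven by
nonconserved noise. In the absence of the KPZ term the flat phase exists for
every nonzero coupling and has the exact exponents (\ref{EXPO}). A weak KPZ
term leaves the width bounded for a time that is doubly exponential in its
inverse strength.

\end{document}
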